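\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\g{\mathfrak g}
\def\wt{\mathop{\rm wt}}
\def\hgt{\mathop{\rm ht}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\F{\mathcal F}
\def\qed{\hfill Q.E.D.\medskip}

\begin{document}
\title{On the local structure of Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip=3pt

\section{Introduction}

Stembridge \cite{stem} found a short list of rules that recognize the highest weight crystals $B(\lambda)$ of a simply-laced Kac--Moody algebra $\g$. The rules refer only to the graph being tested, and each of them concerns a bounded number of edges around a vertex. One would like to recognize in the same way the Demazure crystals $B_w(\lambda)\subseteq B(\lambda)$ \cite{kas}, whose characters in type $A$ are the key polynomials.

Assaf and Gonz\'alez gave a criterion for a subset of $B(\lambda)$ to be a Demazure crystal, first in type $A$ \cite{ag1} and then for symmetrizable $\g$, where they also characterized the unions of Demazure crystals \cite{ag2}. Paten and Woodruff \cite{pw} found two conditions that single out the Demazure crystals among such unions in type $A$. These criteria are local in a weaker sense than Stembridge's. They presuppose the ambient crystal, and they follow whole strings between extremal vertices, so their radius grows with $\lambda$. As far as we know, the existence of axioms of Stembridge's kind has been open even for $sl(n)$.

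We prove that, for a symmetrizable $\g$, {\em Demazure crystals can be recognized within a radius independent of $\lambda$ and $w$ if and only if $\g$ is of finite type}. In types $A$, $D$, $E$ we give six axioms (A0)--(A5) that need no ambient crystal. Five of them involve at most two colors, and the last concerns a fixed neighborhood of the source. For the other finite types our criterion applies to subsets of $B(\lambda)$. For $sl(n)$ we also describe all graphs obeying the two-color axioms: they are unions of Demazure atoms. The last axiom cannot be replaced by conditions on fewer than all the colors.

The main observation is that a Demazure crystal is determined, through local rules, by those of its vertices at which $\sum_i\eps_i=1$. This is a crystal counterpart of the fact that the Bruhat order is determined by elements with one descent \cite{ls2}. In finite type such vertices stay within a bounded distance of the source.

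Section 2 lists the axioms. Section 3 proves the criterion for subsets of $B(\lambda)$, and Section 4 removes the ambient crystal. Section 5 deals with $sl(n)$. In Section 6 we construct subsets that look like Demazure crystals near every vertex without being Demazure crystals.

\section{Axiomatization of Demazure crystals}

Let $\g$ be a symmetrizable Kac--Moody algebra with finite set of colors $S$, linearly independent simple roots $\alpha_i$, coroots $h_i$, Cartan matrix $a_{ij}=\langle h_i,\alpha_j\rangle$ and Weyl group $W$. In this section $\g$ is simply-laced, that is, $a_{ij}\in\{0,-1\}$ for $i\ne j$.

Consider a finite nonempty digraph $G$ whose edges are colored by $S$ and whose vertices carry integral weights $\wt x$.

\begin{itemize}
\item[(A0)] Each vertex has at most one incoming and at most one outgoing edge of each color. If an $i$-edge goes from $x$ to $y$, then $\wt y=\wt x-\alpha_i$.
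\end{itemize}

For such an edge we write $y=f_ix$ and $x=e_iy$, and call $x$ a {\em parent} of $y$. The graph has no directed cycles, and its maximal paths of color $i$ are the {\em $i$-strings}. Let $\eps_i(x)$ be the number of edges preceding $x$ on its $i$-string, and put
$$
\ph_i(x)=\eps_i(x)+\langle h_i,\wt x\rangle .
$$
In $B(\lambda)$ this is the number of edges following $x$. We allow a string to be cut short, but only at its first vertex.

\begin{itemize}
\item[(A1)] $\ph_i(x)\ge0$. If $\eps_i(x)>0$ and $\ph_i(x)>0$, then $f_ix$ exists.
\end{itemize}

Since $\ph_i(f_ix)=\ph_i(x)-1$, the existence of $f_ix$ implies $\ph_i(x)>0$. The next two axioms are Stembridge's. Here $i\ne j$, and an equality of vertices includes their existence.

\begin{itemize}
\item[(A2)] If $f_ix$ exists, then $0\le\eps_j(x)-\eps_j(f_ix)\le-a_{ji}$.

\item[(A3)] Suppose that $e_ix$ and $e_jx$ exist.

a) If $\eps_j(e_ix)=\eps_j(x)$, then $e_ie_jx=e_je_ix=:y$ and $\ph_i(f_jy)=\ph_i(y)$.

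b) If $\eps_j(e_ix)>\eps_j(x)$ and $\eps_i(e_jx)>\eps_i(x)$, then $e_ie_j^2e_ix=e_je_i^2e_jx=:y$, and $\ph_i(f_jy)>\ph_i(y)$, $\ph_j(f_iy)>\ph_j(y)$.
\end{itemize}

Thus any two edges entering $x$ belong to a square or an octagon, which we call their {\em polygon}. The next axiom says when a polygon has to close up.

\begin{itemize}
\item[(A4)] Suppose that $f_iy$ and $f_jy$ exist.

a) If $\ph_i(f_jy)=\ph_i(y)$, then $f_if_jy=f_jf_iy$.

b) If $\ph_i(f_jy)>\ph_i(y)$ and $\ph_j(f_iy)>\ph_j(y)$, {\em and both $f_jf_iy$ and $f_if_jy$ exist}, then $f_if_j^2f_iy=f_jf_i^2f_jy$.
\end{itemize}

Every $B(\lambda)$, finite or not, satisfies (A0)--(A4) \cite{stem}.
\medskip

{\bf Definition}. A finite connected graph satisfying (A0)--(A4) is a {\em D-graph}.
\medskip

A D-graph has a unique source $o$. Indeed, by (A3) and induction along the edges, each vertex is reachable from exactly one source, and this source is the same for the two ends of an edge. All paths from $o$ to $x$ have length $\hgt(\wt o-\wt x)$, where $\hgt$ is the sum of the coefficients of the simple roots. We call this number the {\em depth} of $x$.

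For any $\g$ of finite type, with fundamental weights $\omega_j$ and longest element $w_0\in W$, put
$$
N=\max_{j\in S}\ \hgt(\omega_j-w_0\omega_j).
$$
For instance, $N=\lfloor n^2/4\rfloor$ for $sl(n)$. The last axiom concerns only the vertices of depth at most $N$.

\begin{itemize}
\item[(A5)] There is a reduced word $s_{i_l}\cdots s_{i_1}$ in $W$ with two properties.

a) Each vertex of depth $\le N$ has the form $f_{i_l}^{a_l}\cdots f_{i_1}^{a_1}o$ with all $a_p\ge0$.

b) If a vertex $y=f_{i_k}^{a_k}\cdots f_{i_1}^{a_1}o$, with $1\le k\le l$ and all $a_p\ge0$, has depth $<N$ and $\ph_{i_k}(y)>0$, then $f_{i_k}y$ exists.
\end{itemize}

A shorter form of (A5) for $sl(n)$ appears in Section 5. Isomorphisms below preserve colors and weights.
\medskip

{\bf Theorem 1}. {\em Let $\g$ be simply-laced of finite type. A finite connected graph satisfies (A0)--(A5) if and only if it is isomorphic to a Demazure crystal.}

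\section{Closed subsets and primitive vertices}

In this section $\g$ is any symmetrizable algebra. Subsets of $B(\lambda)$ are regarded as induced subgraphs, and $u_\lambda$ is the source of $B(\lambda)$.

\subsection{Keys}

We write $\le$ for the Bruhat order and use its standard properties \cite{bb}, in particular
\begin{equation}\label{lift}
[e,v]\cup[e,v]s=[e,\max\{v,vs\}]\qquad\mbox{for a simple reflection }s.
\end{equation}
A {\em descent} of $v$ is a color $i$ with $s_iv<v$. For $J\subseteq S$, the group $W_J$ is generated by the $s_j$, $j\in J$. The set $W^\lambda$ consists of the shortest representatives of the cosets $v\,{\rm Stab}(\lambda)$.

For $Y\subseteq B(\lambda)$, let $\F_iY$ be the set of vertices $f_i^ky$ with $y\in Y$, $k\ge0$. For a reduced word $w=s_{i_l}\cdots s_{i_1}$, the Demazure crystal is $B_w=B_w(\lambda)=\F_{i_l}\cdots\F_{i_1}\{u_\lambda\}$. We need three known facts.

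\begin{itemize}
\item[(F1)] The set $B_w$ does not depend on the reduced word, and $\F_iB_w=B_{\max\{w,s_iw\}}$. Each string of $B(\lambda)$ is disjoint from $B_w$, or meets it in its first vertex only, or is contained in it \cite{kas}.

\item[(F2)] Each vertex $x$ has a {\em key} $\kappa(x)\in W^\lambda$ such that $x\in B_w$ if and only if $\kappa(x)\le w$. For $v\in W^\lambda$, the vertex of weight $v\lambda$ has key $v$. (The key is the initial direction in the path model; see \cite{litt,kas2}.)

\item[(F3)] The vertices $x$ with $\eps_i(x)\le\delta_{ij}$ for all $i$ correspond bijectively to the irreducible summands of $V(\omega_j)\otimes V(\lambda)$. The summand for $x$ has highest weight $\omega_j+\wt x$ \cite{litt}.
\end{itemize}

The following two lemmas are known too: see \cite{hl} for the first and \cite{bfl,or} for the second. We include their short proofs.
\medskip

{\bf Lemma 1}. {\em If $i$ is a descent of $\kappa(x)$, then $\eps_i(x)\ge1$. If in addition $\eps_i(x)=1$, then $\kappa(e_ix)=s_i\kappa(x)$. In all other cases in which $e_ix$ exists, $\kappa(e_ix)=\kappa(x)$.}
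\medskip

{\em Proof}. Suppose $y=e_ix$ exists. By (F1) and (F2),
$$
\kappa(y)\le\kappa(x)\le\max\{\kappa(y),s_i\kappa(y)\}.
$$
So either the two keys are equal, or $i$ is a descent of $\kappa(x)$ and $\kappa(y)=s_i\kappa(x)$. If $\eps_i(x)\ge2$, then $B_{\kappa(y)}$ contains the whole string, and the keys are equal.

If $i$ is a descent of $\kappa(x)$, then $x\in\F_iB_{s_i\kappa(x)}$. Hence the first vertex of the $i$-string through $x$ has a smaller key than $x$. The assertions follow. \qed

{\bf Lemma 2}. {\em Let $u$ be the shortest element of a coset $W_Ju$. For any $w$, the set $Y(u,w)=\{y\in W_J: yu\le w\}$ is empty or an interval $[e,v]$.}
\medskip

{\em Proof}. Use induction on $\ell(w)$, the case $w=e$ being clear. Let $w=w's>w'$. By (\ref{lift}), $y\in Y(u,w)$ if and only if $yu\le w'$ or $yus\le w'$.

By Deodhar's lemma, either $us=s_ju$ for some $j\in J$, or $us$ is shortest in $W_Jus$. In the first case $Y(u,w)=Y(u,w')\cup Y(u,w')s_j$, and (\ref{lift}) applies. In the second case $Y(u,w)=Y(u,w')\cup Y(us,w')$. One of these two sets contains the other, because the sign of $\ell(yus)-\ell(yu)$ does not depend on $y$. \qed

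\subsection{The criterion for subsets}

{\bf Definition}. A nonempty set $X\subseteq B(\lambda)$ is {\em closed} if the following hold for every $x\in B(\lambda)$.
\begin{itemize}
\item[(C1)] If $x\in X$, then all parents of $x$ lie in $X$.
\item[(C2)] If $\eps_i(x)\ge2$ and $e_ix\in X$, then $x\in X$.
\item[(C3)] If $e_ix\in X$ and $e_jx\in X$ for some $i\ne j$, then $x\in X$.
\end{itemize}
A vertex $x$ is {\em primitive} if $\sum_i\eps_i(x)=1$.
\medskip

Conditions (C1) and (C2) define the extremal subsets of \cite{ag1,ag2}.
\medskip

{\bf Proposition 1}. {\em Demazure crystals are closed. Two closed subsets of $B(\lambda)$ with the same primitive vertices coincide.}
\medskip

{\em Proof}. For $B_w$, conditions (C1) and (C2) follow from (F1). Suppose that $e_ix,e_jx\in B_w$ but $x\notin B_w$. By Lemma 1, both $i$ and $j$ are descents of $\kappa(x)$, and $s_i\kappa(x),\,s_j\kappa(x)\le w$.

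Put $J=\{i,j\}$ and write $\kappa(x)=yu$ with $y\in W_J$ and $u$ shortest in $W_Ju$. Then $y$ has both descents, so $W_J$ is finite and $y$ is its longest element. The interval $Y(u,w)$ contains the distinct elements $s_iy$ and $s_jy$ of length $\ell(y)-1$. Therefore it contains $y$. This gives $\kappa(x)\le w$, a contradiction.

Now let $X$ be closed. It contains $u_\lambda$ by (C1). Let $x\ne u_\lambda$ be non-primitive. If some $\eps_i(x)\ge2$, then $x\in X$ if and only if $e_ix\in X$. Otherwise $x$ has two parents $e_ix$, $e_jx$, and $x\in X$ if and only if both lie in $X$. By induction on depth, $X$ is determined by its primitive vertices. \qed

{\bf Theorem 2}. {\em Let $\g$ be of finite type, $X\subseteq B(\lambda)$ and $w\in W$. Then $X=B_w(\lambda)$ if and only if $X$ is closed and has the same vertices of depth $\le N$ as $B_w(\lambda)$.}
\medskip

{\em Proof}. By Proposition 1, it suffices to show that a primitive vertex $x$ has depth $\le N$. Let $\eps_j(x)=1$. By (F3), $\omega_j+\wt x$ is a highest weight in $V(\omega_j)\otimes V(\lambda)$. Any such highest weight has the form $\lambda+\mu$ for a weight $\mu$ of $V(\omega_j)$. Hence the depth of $x$ is
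\begin{equation}\label{depth}
\hgt(\lambda-\wt x)=\hgt(\omega_j-\mu)\le\hgt(\omega_j-w_0\omega_j)\le N .
\end{equation}
\qed

In particular, a subset that agrees with some Demazure crystal on each ball of radius $N$ in $B(\lambda)$ is a Demazure crystal.

\section{D-graphs are closed subsets}

The induction below follows the uniqueness proof in \cite{stem}. The additional difficulty is that an edge may be absent although $\ph_i>0$.
\medskip

{\bf Proposition 2}. {\em For simply-laced $\g$, the D-graphs are, up to isomorphism, exactly the finite closed subsets of the crystals $B(\lambda)$.}
\medskip

{\em Proof}. Let $X$ be finite and closed. By (C1) it is connected, and the functions $\eps_i,\ph_i$ of $X$ are those of $B(\lambda)$. So (A0), (A2), (A3) are inherited, and (A1) follows from (C2). Axiom (A4a) follows from (C3). In (A4b), the vertices $f_j^2f_iy$ and $f_i^2f_jy$ lie in $X$ by (C2), and then (C3) applies.

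Conversely, let $G$ be a D-graph. The weight $\lambda=\wt o$ is dominant by (A1). We construct, by induction on depth, a weight-preserving injection $\psi\colon G\to B(\lambda)$ such that $e_jx$ exists if and only if $e_j\psi(x)$ does, and then $\psi(e_jx)=e_j\psi(x)$. Such a map preserves all $\eps_j$ and $\ph_j$.

Put $\psi(o)=u_\lambda$. Suppose $\psi$ is defined up to depth $k$, and let $x$ have depth $k+1$. Choose a parent $b=e_ix$. Since $\ph_i(b)>0$, the vertex $\bar x=f_i\psi(b)$ exists. Let $j\ne i$.
\medskip

{\bf Claim 1}. {\em If $e_jx$ exists, then $f_j\psi(e_jx)=\bar x$.}

All vertices of the polygon of the two edges entering $x$, except $x$ itself, have depth $\le k$. By (A3), their images satisfy the hypothesis of the corresponding part of (A4), possibly with $i$ and $j$ interchanged. So the two sides of the image close up in $B(\lambda)$.
\medskip

{\bf Claim 2}. {\em If $e_j\bar x$ exists, then $e_jx$ exists.}

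By (A2) in $B(\lambda)$, we have $\eps_j(b)\ge\eps_j(\bar x)\ge1$. If $a_{ij}=0$ or $\eps_j(b)\ge2$, then (A2) in $G$ gives $\eps_j(x)\ge1$.

There remains the case $a_{ij}=-1$ and $\eps_j(b)=\eps_j(\bar x)=1$. Put $y=e_jb$. Axiom (A3a) at $\bar x$ gives $\ph_i(y)=\ph_i(b)>0$. Since $\langle h_i,\wt b\rangle=\langle h_i,\wt y\rangle+1$, we get $\eps_i(y)=\eps_i(b)+1>0$. Therefore $f_iy$ exists in $G$ by (A1). Now (A4a) gives $f_jf_iy=f_if_jy=x$.
\medskip

By these claims, $\psi(x)=\bar x$ is independent of the chosen parent and commutes with every $e_j$. Two vertices with the same image have the same $i$-parent for some $i$, so they are equal. This completes the induction.

Thus $G$ is isomorphic to the induced subgraph on $X=\psi(G)$, and $X$ satisfies (C1). Condition (C2) follows from (A1). Finally, suppose that a vertex of $B(\lambda)$ has two parents in $X$. By (C1), all the other vertices of the corresponding polygon lie in $X$. Then (A4) in $G$ supplies the last vertex, which proves (C3). \qed

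{\em Proof of Theorem 1}. For a closed set $X$, axiom (A5a) says that the vertices of $X$ of depth $\le N$ lie in $B_w$, where $w=s_{i_l}\cdots s_{i_1}$. Axiom (A5b) gives the opposite inclusion, by induction on $\sum a_p$. Both statements hold for $X=B_w$. Now apply Propositions 1 and 2 and Theorem 2. \qed

\section{D-graphs for $sl(n)$}

The sets $A_v=\kappa^{-1}(v)$, $v\in W^\lambda$, are the {\em atoms} of $B(\lambda)$. For $\g=sl(n)$, which we assume in this section, their characters are the Demazure atoms of Lascoux and Sch\"utzenberger \cite{ls1}.
\medskip

{\bf Lemma 3}. {\em The key is a bijection from the primitive vertices to the elements of $W^\lambda$ with exactly one descent. If $v=s_{i_1}\cdots s_{i_k}$ is a reduced word for such an element, then the corresponding vertex is $f_{i_1}\cdots f_{i_k}u_\lambda$.}
\medskip

{\em Proof}. Let $Q_j$ be the set of primitive vertices with $\eps_j=1$, and let $R_j$ be the set of elements of $W^\lambda$ whose only descent is $j$. By Lemma 1, $\kappa$ maps $Q_j$ to $R_j$. It is onto: by the same lemma, for $v\in R_j$ a vertex of least depth in $A_v$ belongs to $Q_j$.

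The map $v\mapsto\mu=v^{-1}\omega_j$ is a bijection from the elements of $W$ with no descent other than $j$ onto $W\omega_j$. Such a $v$ lies in $W^\lambda$ if and only if $\langle h_i,\mu\rangle\ge0$ whenever $\langle h_i,\lambda\rangle=0$. Since $\omega_j$ is minuscule, this means that $\lambda+\mu$ is dominant. For the same reason $\ell(v)=\hgt(\omega_j-\mu)$.

By Pieri's rule, these dominant weights $\lambda+\mu$ are the highest weights of $V(\omega_j)\otimes V(\lambda)$, each occurring once. So (F3) and (\ref{depth}) show that $|Q_j|=|R_j|$, and that the total depth of $Q_j$ equals the total length of $R_j$. In particular, $\kappa\colon Q_j\to R_j$ is bijective.

By Lemma 1, the depth of any vertex $x$ is at least $\ell(\kappa(x))$. Hence equality holds on $Q_j$. If equality holds at $x$ and $i$ is a descent of $\kappa(x)$, then $e_ix$ exists and must have a shorter key, namely $s_i\kappa(x)$. So equality holds at $e_ix$ as well. Repeating this along a reduced word proves the last assertion. \qed

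{\bf Theorem 3}. {\em For $sl(n)$, the D-graphs with source of weight $\lambda$ are exactly the sets $\bigcup_{v\in I}A_v$, where $I\subseteq W^\lambda$ is nonempty and satisfies the following.}
\begin{itemize}
\item[(i)] {\em If $v\in I$ and $i$ is a descent of $v$, then $s_iv\in I$.}
\item[(ii)] {\em If $v\in W^\lambda$ has descents $i\ne j$ with $s_iv,s_jv\in I$, then $v\in I$.}
\end{itemize}
{\em In particular, the character of any finite graph satisfying (A0)--(A4) is a sum of Demazure atoms.}
\medskip

{\em Proof}. Such a union is closed by Lemma 1. Conversely, let $X$ be closed.
\medskip

{\bf Claim}. {\em If $v\in W^\lambda$ has descents $i\ne j$ and $A_{s_iv}\cup A_{s_jv}\subseteq X$, then $A_v\subseteq X$.}

Use induction on the depth of $x\in A_v$. By Lemma 1, $\eps_i(x),\eps_j(x)\ge1$. If one of these numbers exceeds 1, the corresponding parent lies in $A_v$, and (C2) applies. Otherwise $e_ix\in A_{s_iv}$ and $e_jx\in A_{s_jv}$, and (C3) applies.
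\medskip

We show by induction on $\ell(v)$ that an atom $A_v$ meeting $X$ is contained in $X$. This is clear for $A_e=\{u_\lambda\}$. Let $j$ be a descent of $v$. The first vertex of the $j$-string through a vertex of $A_v\cap X$ lies in $A_{s_jv}\cap X$. So $A_{s_jv}\subseteq X$ by induction. If $v$ has two descents, the Claim finishes the step.

Let $j$ be the only descent, and let $x\in A_v$ be non-primitive. If $\eps_j(x)\ge2$, put $x'=e_jx$. Otherwise $e_jx\in A_{s_jv}\subseteq X$, and $x$ has a parent $x'=e_ix$ with $i\ne j$. In both cases $x'\in A_v$, and (C1)--(C3) show that $x\in X$ if and only if $x'\in X$. Repeating this, we reach a primitive vertex of $A_v$. By Lemma 3 there is only one, so $A_v\subseteq X$.

Thus $X$ is a union of atoms. Properties (i) and (ii) have been obtained along the way. \qed

By Proposition 1 and Lemma 3, for $sl(n)$ one may replace (A5) in Theorem 1 by the following axiom, in which $\lambda=\wt o$. It asks about at most $2^n-n-1$ paths, whatever the size of the graph.

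\begin{itemize}
\item[(A5$'$)] There is $w\in W$ with the following property. For each $v\in W^\lambda$ with exactly one descent, and a chosen reduced word $v=s_{i_1}\cdots s_{i_k}$, the vertex $f_{i_1}\cdots f_{i_k}o$ exists if and only if $v\le w$.
\end{itemize}

\section{Construction of locally Demazure sets}

Let $\g$ be symmetrizable again, and let $\lambda$ be regular dominant, so that $W^\lambda=W$. Denote by $U_r(x)$ the set of vertices of $B(\lambda)$ that can be reached from $x$ by moving, in either direction, along at most $r$ strings. It contains the ordinary ball of radius $r$.
\medskip

{\bf Definition}. Let $r\ge1$. A set $X\subseteq B(\lambda)$ is {\em $r$-locally Demazure} if for each $x\in B(\lambda)$ there is $v\in W$ with $X\cap U_r(x)=B_v\cap U_r(x)$.
\medskip

Such a set is closed, hence connected. Each ball of radius $r$ in the graph $X$, with all values of $\wt$, $\eps_i$, $\ph_i$ at its vertices, occurs in a Demazure crystal. So $X$ obeys every axiom of radius $r$ that holds for Demazure crystals.
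\medskip

{\bf Theorem 4}. {\em a) If $\g$ is not of finite type, then for every $r$ there is a finite $r$-locally Demazure set which is not isomorphic to a Demazure crystal.}

{\em b) For $sl(n)$, $n\ge3$, there is such a set $X$ with $r=n-2$. Moreover, if the edges of any one color are deleted from $B(\lambda)$, then $X$ agrees with a Demazure crystal on each remaining component. The character of $X$ is not a sum of Demazure characters.}
\medskip

Theorems 2 and 4a together give the equivalence stated in the Introduction.

\subsection{Gluing two Demazure crystals}

Put $d(x,y)=\ell(yx^{-1})$ for $x,y\in W$.
\medskip

{\bf Lemma 4}. {\em Let $u<w$ and $[e,w]\setminus[e,u]=D_1\sqcup D_2$, where $w\in D_1$, $D_2\ne\emptyset$ and $d(D_1,D_2)>2r$. Then $X=\kappa^{-1}([e,w]\setminus D_2)$ is finite and $r$-locally Demazure, and it is not isomorphic to a Demazure crystal.}
\medskip

{\em Proof}. The set $X\subseteq B_w$ is finite. By Lemma 1, the keys along a string are at distance at most 1 from each other. So the keys occurring in $U_r(x)$ miss $D_1$ or miss $D_2$. In the first case $X$ agrees on $U_r(x)$ with $B_u$, and in the second with $B_w$.

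An isomorphism from $X$ to some $B_v(\lambda')$ preserves the source, so $\lambda'=\lambda$. It is then the identity, since every vertex of $X$ is reached by a path in $X$ from the source. Since $X$ contains a vertex with key $w$, we get $v\ge w$. But then $B_v$ contains vertices with keys in $D_2$, and $X$ does not. \qed

{\em Proof of Theorem 4b}. In one-line notation, take
$$
w=(n,1,n-1,\dots,2),\qquad u=(n-1,1,n,n-2,\dots,2).
$$
By the tableau criterion, $x\le w$ if and only if $1\in\{x(1),x(2)\}$. Further, $x\le u$ if and only if in addition $n\notin\{x(1),x(2)\}$. So we may take
$$
D_1=\{x: x(1)=n,\ x(2)=1\},\qquad D_2=\{x: x(1)=1,\ x(2)=n\}.
$$
For $x\in D_1$ and $y\in D_2$, the permutation $yx^{-1}$ interchanges $1$ and $n$. Its length is therefore at least $2n-3$, and Lemma 4 applies with $r=n-2$.

This permutation also lies in no $W_J$ with $J\ne S$. By Lemma 1, the keys of a component with colors in $J$ lie in one coset $W_Jx$. So they miss $D_1$ or $D_2$, and $X$ agrees on this component with $B_u$ or $B_w$.

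Finally, $D_2=[e,v']\setminus[e,v]$ for $v'=(1,n,n-1,\dots,2)$ and $v=(1,n-1,n,n-2,\dots,2)$. Hence ${\rm ch}\,X={\rm ch}\,B_w-{\rm ch}\,B_{v'}+{\rm ch}\,B_v$. The last assertion follows, because distinct Demazure characters are linearly independent. \qed

For Theorem 4a we need $u,w,D_1,D_2$ as in Lemma 4 with $d(D_1,D_2)$ arbitrarily large. Lengths and lower Bruhat intervals in a subgroup $W_J$ are the same as in $W$. So we may assume that $W$ is infinite and every $W_J$ with $J\ne S$ is finite.

Such a Coxeter group is irreducible affine, or is generated by the reflections in the facets of a compact hyperbolic simplex; the latter groups are listed in \cite[\S\S6.8--6.9]{hum}. In a Weyl group no edge of the Coxeter diagram has label 5. Symmetrizability also excludes the cycles with labels $3,\dots,3,4$. The remaining hyperbolic groups are triangle groups and the group whose diagram is the cycle with labels $3,4,3,4$.

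\subsection{Affine groups}

Let $W=W_0\ltimes L$ act on a Euclidean space, where the lattice $L$ is spanned by the simple coroots $\beta_1,\beta_2,\dots$ of a finite root system with Weyl group $W_0$. Put $p(x)=x^{-1}(0)\in L$. For a simple reflection $s$ we have $|p(sx)-p(x)|=|s(0)|$. Hence $|p(x)-p(y)|\le c\,d(x,y)$ for a constant $c$.

For dominant $\nu\in L$, let $n_\nu$ be the longest element of the double coset $p^{-1}(W_0\nu)$. By \cite[\S2]{lus}, $x\le n_\nu$ if and only if $\nu-\mu$ is a sum of positive coroots, where $\mu$ is the dominant point of $W_0\,p(x)$.

Let $\nu$ be $m$ times the sum of the positive coroots, $m\ge1$. Then $\nu$ is regular and $\nu-\beta_1$ is dominant. Take $w=n_\nu$, $u=n_{\nu-\beta_1}$ and $D=[e,w]\setminus[e,u]$.

For $x\in D$, the coefficient of $\beta_1$ in $\nu-\mu$ is zero. So $\mu$ lies on the face $F={\rm conv}(W'\nu)$ of the polytope ${\rm conv}(W_0\nu)$, where $W'$ is generated by the simple reflections of $W_0$ other than the first. Thus $p(D)$ is covered by the faces $zF$, $z\in W_0/W'$.

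There are at least two of these faces, and each meets $p(D)$, since $W_0\nu\subseteq p(D)$. As $\nu$ is regular, no two of them share a vertex. So they are disjoint, and their mutual distances are proportional to $m$. Let $D_1$ be the part of $D$ lying over the face that contains $p(w)$, and put $D_2=D\setminus D_1$. Then $d(D_1,D_2)\to\infty$ as $m\to\infty$.

\subsection{Hyperbolic groups}

Let $\Delta$ be the fundamental simplex in the hyperboloid model. Its inward unit normals $\gamma_k$, $k\in S$, satisfy $(\gamma_k,\gamma_l)=-\cos(\pi/m_{kl})$, where $m_{kl}$ is the order of $s_ks_l$. Assign to $x\in W$ the chamber $\Delta_x=x^{-1}\Delta$. The chambers $\Delta_x$ and $\Delta_{s_kx}$ are adjacent. So the distance between $\Delta_x$ and $\Delta_y$ is at most a constant times $d(x,y)$.

Fix a color $0$ and put $K=S\setminus\{0\}$. Let $q$ be the vertex of $\Delta$ fixed by $W_K$, let $H$ be the mirror of $s_0$, and let $h>0$ be the distance between them. Write $\gamma_0=-\eta-(\sinh h)q$ with $\eta\in q^\perp$. Then $(\eta,\gamma_k)=\cos(\pi/m_{0k})$ for $k\in K$. Let $C\subset q^\perp$ be the fundamental cone of $W_K$.
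\medskip

{\bf Claim}. {\em The color $0$ and a color $i\in K$ can be chosen so that $(\eta,z\xi)\ge0$ for all $z\in W_{K\setminus\{i\}}$ and $\xi\in C$.}

A hyperbolic triangle group has a label $m\ge4$. Let $K$ be the corresponding pair of colors, and take either $i\in K$. Since $\eta\in C$, both $\eta$ and $z\xi$ make an angle at most $\pi/m\le\pi/4$ with the edge of $C$ fixed by $W_{K\setminus\{i\}}$.

For the cycle, number the colors so that $m_{01}=m_{23}=4$ and $m_{12}=m_{30}=3$. In orthonormal coordinates,
$$
\gamma_1=\tfrac1{\sqrt2}(1,-1,0),\quad\gamma_2=\tfrac1{\sqrt2}(0,1,-1),\quad\gamma_3=(0,0,1),\quad\eta=\tfrac12(3,1,1).
$$
Take $i=2$. The vectors $z^{-1}\eta$ are $\frac12(3,1,\pm1)$ and $\frac12(1,3,\pm1)$. They pair nonnegatively with $C=\{\xi_1\ge\xi_2\ge\xi_3\ge0\}$. The Claim is proved.
\medskip

Let $M$ exceed the lengths of all elements of the groups $W_J$, $J\ne S$. Any $M$ consecutive letters of a reduced word include all the generators. So an element of length $\ge MT$ lies above every element of length $\le T$. Given $T$, choose $w'$ of length $\ge MT$ which is shortest in $w'W_K$. With $w_K$ the longest element of $W_K$, put
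$$
w_1=w'w_K,\qquad u_1=w'w_Ks_i,\qquad D_0=[e,w_1]\setminus[e,u_1].
$$
Then $w_1\in D_0$, and all elements of $D_0$ have length $>T$.

Let $x\in D_0$, and write $x=x'y$ with $y\in W_K$ and $x'$ shortest in $xW_K$. Then $x'\le w'$, and hence $y\not\le w_Ks_i$. Equivalently, $w_Ky\not\ge s_i$, so $y^{-1}=zw_K$ with $z\in W_{K\setminus\{i\}}$.

The chamber $\Delta_{x'}$ is seen from $q$ in directions belonging to $C$. So $\Delta_x$ is seen in directions $\xi\in zw_KC=-zC$, and $(\eta,\xi)\le0$ by the Claim. For a point $a=(\cosh t)q+(\sinh t)\xi$ of $\Delta_x$, we obtain
$$
(\gamma_0,a)=\sinh h\cosh t-(\eta,\xi)\sinh t\ \ge\ \sinh h\cosh t .
$$
The left-hand side is the hyperbolic sine of the signed distance from $a$ to $H$. Since $\ell(x)>T$ and the action is proper, $t\to\infty$ uniformly as $T\to\infty$. Thus the chambers of $D_0$ lie on the same side of $H$ as $\Delta$, and arbitrarily far from $H$. The chambers of $D_0s_0$ are their mirror images. Consequently $xs_0>x$ for $x\in D_0$, and $d(D_0,D_0s_0)\to\infty$.

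Finally, put $w=w_1s_0$ and $u=\max\{u_1,u_1s_0\}$. By (\ref{lift}), the set $D=[e,w]\setminus[e,u]$ is contained in $D_0\cup D_0s_0$ and contains both $w$ and $w_1$. So Lemma 4 applies to $D_1=D\cap D_0s_0$ and $D_2=D\cap D_0$ for large $T$. This completes the proof of Theorem 4. \qed

{\bf Remark}. We have not determined the best radius in finite type. For subsets of the crystals of $sl(n)$, Theorems 2 and 4 place it between $n-1$ and $\lfloor n^2/4\rfloor$.

\begin{thebibliography}{99}

\bibitem{ag1} S.~Assaf and N.~Gonz\'alez, Demazure crystals for specialized nonsymmetric Macdonald polynomials, arXiv:1901.07520.

\bibitem{ag2} S.~Assaf and N.~Gonz\'alez, A local characterization of unions of Demazure crystals, arXiv:2512.19814.

\bibitem{bfl} S.~Billey, C.K.~Fan and J.~Losonczy, The parabolic map, {\em J. Algebra} 214 (1999), 1--7.

\bibitem{bb} A.~Bj\"orner and F.~Brenti, {\em Combinatorics of Coxeter Groups}, Springer, 2005.

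\bibitem{hl} P.~Hersh and C.~Lenart, From the weak Bruhat order to crystal posets, arXiv:1510.05636.

\bibitem{hum} J.E.~Humphreys, {\em Reflection Groups and Coxeter Groups}, Cambridge Univ. Press, 1990.

\bibitem{kas} M.~Kashiwara, The crystal base and Littelmann's refined Demazure character formula, {\em Duke Math. J.} 71 (1993), 839--858.

\bibitem{kas2} M.~Kashiwara, Similarity of crystal bases, {\em Contemp. Math.} 194 (1996), 177--186.

\bibitem{ls1} A.~Lascoux and M.-P.~Sch\"utzenberger, Keys and standard bases, in: {\em Invariant Theory and Tableaux}, Springer, 1990, 125--144.

\bibitem{ls2} A.~Lascoux and M.-P.~Sch\"utzenberger, Treillis et bases des groupes de Coxeter, {\em Electron. J. Combin.} 3(2) (1996), R27.

\bibitem{litt} P.~Littelmann, A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras, {\em Invent. Math.} 116 (1994), 329--346.

\bibitem{lus} G.~Lusztig, Singularities, character formulas, and a $q$-analog of weight multiplicities, {\em Ast\'erisque} 101--102 (1983), 208--229.

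\bibitem{or} S.~Oh and E.~Richmond, The parabolic coset structure of Bruhat intervals in Coxeter groups, preprint, 2022.

\bibitem{pw} R.~Paten and D.~Woodruff, Temperley--Lieb immanants, key positivity, and Demazure crystals, arXiv:2602.09365.

\bibitem{stem} J.R.~Stembridge, A local characterization of simply-laced crystals, {\em Trans. Amer. Math. Soc.} 355 (2003), 4807--4823.

\end{thebibliography}
\end{document}
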